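\documentclass{amsart}
\usepackage{amssymb,url}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lin}{line}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Critical groups of line graphs: the bipartite case and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berget, Manion, Maxwell, Potechin and Reiner showed that the critical groups of a regular nonbipartite graph and of its line graph determine each other. They asked what happens for regular and semiregular bipartite graphs. We answer both questions.
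\begin{itemize}
\item For every connected semiregular bipartite graph we find the invariant factors of the critical group of the line graph. In the regular case they are read off from the critical group of the graph together with a distinguished element and a character.
\item For connected $d$-regular bipartite graphs on $2n$ vertices, with $d\ge3$ and $n$ large, the two groups determine each other if and only if $\gcd(d,n)=1$. For every pair of degrees, other than those of stars and cycles, there are semiregular graphs of equal order whose critical groups agree while those of their line graphs do not.
\end{itemize}
We also extend their bound on the number of generators, in a sharp form, to all connected graphs, and we give an exact sequence that needs no regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G=(V,E)$ be a connected graph with Laplacian matrix $L(G)$. Its \emph{critical group} $K(G)$ is the torsion subgroup of $\coker L(G)$, and the order of this group is the number $\kappa(G)$ of spanning trees. For $G$ simple, the \emph{line graph} $\lin G$ has the edges of $G$ as its vertices, two of them being adjacent when they share an end. We write $d_v$ for the degree of $v$, put $\beta=|E|-|V|+1$, and let $\ZZ_m=\ZZ/m\ZZ$.

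The study of $K(\lin G)$ was begun by Berget, Manion, Maxwell, Potechin and Reiner \cite{BMMPR}. Their results are complete when $G$ is regular and nonbipartite, and they left open the remaining case in which $\lin G$ is regular. Our principal results, in Section~\ref{intro-bip}, settle that case. We first state two results for arbitrary connected graphs.

\subsection{Graphs with cut-edges}
By \cite[Theorem 1.1]{BMMPR}, $\beta$ elements generate $K(\lin G)$ when $G$ has no cut-edge. In general, contracting every edge that is not a cut-edge turns $G$ into a tree. Let $\ell$ be the number of leaves of this tree, with $\ell=0$ if it is a single vertex.

\begin{theorem}\label{generators}
For every connected simple graph $G$ with at least one edge, $K(\lin G)$ is generated by $\beta+\max(\ell-2,0)$ elements. This number is attained for all $\beta\ge0$, $\ell\ge2$, and for all $\beta\ge1$, $\ell=0$.
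\end{theorem}

The proof, in Section~\ref{sec-generators}, adapts the absorption orders and the ear induction of \cite[\S4]{BMMPR}.

\subsection{Graphs with arbitrary degrees}
Dong and Yan \cite{DY}, and Gong and Jin \cite{GJ}, proved that
\begin{equation}\label{DYGJ}
\kappa(\lin G)=\prod_{v\in V}d_v^{\,d_v-2}\ \sum_{T}\ \prod_{uv\notin T}\Big(\frac1{d_u}+\frac1{d_v}\Big),
\end{equation}
where $T$ runs over the spanning trees of $G$. For regular $G$ this count is lifted to an exact sequence in \cite[Theorem 1.3]{BMMPR}. We give a lift for all $G$.

Let $Z\subset\ZZ^E$ be the cycle lattice and $Z^*=\Hom(Z,\ZZ)$. The flows of a cycle out of a vertex $v$ sum to zero. They therefore define an element of the critical group of the complete graph $K_{d_v}$ whose vertices are the edges at $v$. This gives the first of two maps
\[
\rho:Z\to\bigoplus_{v\in V}K(K_{d_v}),\qquad
Q:Z\to\Hom(Z,\QQ),\quad Q(\zeta)(\zeta')=\sum_{e=uv}\Big(\frac1{d_u}+\frac1{d_v}\Big)\zeta_e\zeta'_e .
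\]

\begin{theorem}\label{sequence}
For every connected simple graph $G$ with at least one edge, $Q(\ker\rho)\subset Z^*$, and there is an exact sequence
\[
0\to Z^*/Q(\ker\rho)\to K(\lin G)\to\coker\rho\to0 .
\]
\end{theorem}

Taking orders gives \eqref{DYGJ}.

\subsection{Bipartite graphs with regular line graph}\label{intro-bip}
Call a bipartite graph with sides $V_1,V_2$ \emph{$(a,b)$-semiregular} if the vertices of $V_1$ have degree $a$ and those of $V_2$ have degree $b$. The questions in \cite[\S7 and \S8]{BMMPR} ask how $K(\lin G)$ is related to $K(G)$ for such graphs, first for $a=b$ and then in general. The answer in \cite[Theorem 1.5]{BMMPR} is partial: it bounds the exponents of the kernel and cokernel of a map between the two groups.

\subsubsection{The structure of the group}
Put $s=a+b$ and $g=\gcd(a,b)$. Interchange the two degrees on the diagonal of the Laplacian:
\[
L(G)=\begin{pmatrix}aI&-A\\-A^t&bI\end{pmatrix},\qquad
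L^\vee=\begin{pmatrix}bI&-A\\-A^t&aI\end{pmatrix}.
\]
Let $K^\vee$ be the torsion subgroup of $\coker L^\vee$, so that $K^\vee=K(G)$ when $G$ is regular. We shall see that
\[
\theta=\sum_{v\in V_1}v-\sum_{v\in V_2}v
\qquad\text{and}\qquad
\eps(x)=\frac gb\sum_{v\in V_1}x_v \pmod g
\]
define an element $\theta\in K^\vee$ of order $g$ and a surjection $\eps:K^\vee\to\ZZ_g$. Set
\[
H(G)=\ker\eps\,/\,(\ker\eps\cap\langle\theta\rangle).
\]

\begin{theorem}\label{structure}
Let $G$ be a connected simple $(a,b)$-semiregular bipartite graph with $a,b\ge2$. Then $s\cdot K(\lin G)\cong H(G)$. If $H(G)\cong\bigoplus_{i\ge1}\ZZ_{h_i}$ with $h_{i+1}\mid h_i$ for all $i$ (and $h_i=1$ for large $i$), then
\[
K(\lin G)\cong\bigoplus_{i=1}^{\beta-1}\ZZ_{sh_i}\ \oplus\ \ZZ_{\gcd(s,|V|)\,h_\beta}\ \oplus\ \bigoplus_{i>\beta}\ZZ_{h_i}.
\]
\end{theorem}

\begin{corollary}\label{coprime}
Keep these hypotheses, and regard $a$, $b$ and $|V|$ as known. Let $p$ be a prime that divides $a$ and $b$ to the same power and does not divide $\gcd(a,b,|V_1|,|V_2|)$. Then the Sylow $p$-subgroups of $K(G)$ and $K(\lin G)$ determine each other.

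In particular, if $G$ is $d$-regular on $2n$ vertices and $\gcd(d,n)=1$, then
\[
K(G)\cong\ZZ_d\oplus\bigoplus_{i=1}^{\beta}\ZZ_{h_i},\qquad
K(\lin G)\cong\bigoplus_{i=1}^{\beta-1}\ZZ_{2dh_i}\oplus\ZZ_{2h_\beta}.
\]
\end{corollary}

\subsubsection{The limits of what $K(G)$ determines}
In view of the nonbipartite result \cite[Corollary 1.4]{BMMPR}, one might hope to eliminate $\theta$, $\eps$ and $L^\vee$ and work with the abstract group $K(G)$ alone. This cannot be done. For regular graphs, Corollary~\ref{coprime} is optimal at every prime, in every degree, and for every large order.

\begin{theorem}\label{regular}
Let $d\ge3$. For all sufficiently large $n$ there are connected simple $d$-regular bipartite graphs $G,G'$ on $2n$ vertices such that $K(G)\cong K(G')$, but
\[
\Syl_pK(\lin G)\not\cong\Syl_pK(\lin G')\quad\text{for every prime }p\mid\gcd(d,n).
\]
\end{theorem}

\begin{theorem}\label{semiregular}
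Let $2\le a\le b$ with $b\ge3$. There are infinitely many pairs $G,G'$ of connected simple $(a,b)$-semiregular bipartite graphs with the same number of vertices such that $K(G)\cong K(G')$ and $K(\lin G)\not\cong K(\lin G')$.
\end{theorem}

The degrees left out of Theorem~\ref{semiregular} are those of stars and even cycles, which are determined by their order. For $a\ne b$ we do not decide exactly which orders admit such pairs; see Question~\ref{question}. The constructions use two-terminal networks, which are treated in Section~\ref{sec-networks}. Section~\ref{sec-examples} contains an explicit cubic pair.

\subsubsection{Related work}
Machacek \cite{Machacek} obtained partial results and examples for regular bipartite graphs, and Zhang \cite{Zhang} considered incidence graphs of projective planes. Special cases of Corollary~\ref{coprime} overlap with those works. Chen and Zhang \cite{CZ} studied line graphs of subdivisions of regular graphs, which belong to the case $a=2$. Phillips \cite{Phillips} studies critical groups of clique graphs, a generalization of line graphs. The isomorphism $s\cdot K(\lin G)\cong H(G)$ is an undirected counterpart of Levine's theorem on directed line graphs \cite[Theorem 1.2]{Levine}.

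\section{Background on critical groups}

We recall some standard facts from \cite{BHN}; see also \cite[\S\S2--3]{BMMPR}. Multiple edges are allowed here. Orient a connected graph $G$, and let $\partial:\ZZ^E\to\ZZ^V$ send an edge from $u$ to $v$ to $u-v$. The \emph{cycle lattice} $Z=\ker\partial$ and the \emph{bond lattice} $B=\im\partial^t$ are orthogonal complements of each other in $\ZZ^E$, and $\partial$ induces an isomorphism
\[
\ZZ^E/(B\oplus Z)\cong K(G).
\]
This group is also the cokernel of a Gram matrix of $Z$, and of a Gram matrix of $B$, such as a reduced Laplacian. If $\pi_B$ is the orthogonal projection onto the span of $B$, then $(x,y)=\langle\pi_Bx,y\rangle+\ZZ$ is a perfect symmetric pairing $K(G)\times K(G)\to\QQ/\ZZ$. When two graphs are glued at one vertex, their critical groups add.

Sylow subgroups will be computed by tensoring with the localization $\Zp$. We write $\nu_p$ for the $p$-adic valuation and $\one$ for an all-ones vector. Congruences modulo $d$ are also used for rational numbers with denominator prime to $d$.

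Finally, if $G$ is simple and $U$ is its unsigned $V\times E$ incidence matrix, then
\begin{equation}\label{line-laplacian}
L(\lin G)=\diag(d_u+d_v)_{uv\in E}-U^tU .
\end{equation}

\section{Proof of Theorem~\ref{generators}}\label{sec-generators}

The following variant of the absorption orders of \cite{BMMPR} is used in the manner of zero forcing \cite{AIM}.

\begin{definition}
Fix a linear order on $V\sqcup E$. A vertex $v$ is \emph{forced} if there is an edge $uv$ such that both $u$ and $uv$ precede $v$. An edge $e$ is \emph{forced} if it has an end $v$ such that $v$ and all the other edges at $v$ precede $e$.
\end{definition}

\begin{lemma}\label{forcing}
If some order has exactly $r$ unforced elements, then $r-1$ elements generate $K(\lin G)$.
\end{lemma}
\begin{proof}
Fix a prime $p$, and let $f\in\ZZ_p^E$ lie in the kernel of $L(\lin G)$ modulo $p$. Extend $f$ to the vertices by $f(v)=\sum_{e\ni v}f(e)$. By \eqref{line-laplacian}, $(d_u+d_v)f(uv)=f(u)+f(v)$ for every edge. These two equations show that $f$ vanishes at a forced element if it vanishes at all earlier elements. So the kernel has dimension at most $r$. Since $\coker L(\lin G)\cong\ZZ\oplus K(\lin G)$, the $p$-rank of $K(\lin G)$ is at most $r-1$, for every $p$.
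\end{proof}

\begin{proof}[Proof of Theorem~\ref{generators}]
We build $G$, and an order on it, by attaching paths. A single path $v_0,e_1,v_1,\dots,e_j,v_j$, in this order, has only $v_0$ unforced.

Suppose that a subgraph $G_0$ has been ordered. Attach a path $v,e_1,u_1,\dots,e_j,u_j$ with $v\in G_0$, whose edges and interior vertices are new. If $u_j$ is also new, call the path \emph{pendant}. Otherwise call it an \emph{ear}, allowing $u_j=v$, and label it so that $u_j$ does not precede $v$. Put $e_1$ at the very beginning of the order, and insert the other new elements, in path order, immediately after $v$.

All new elements except $e_1$ are forced, and old forced vertices stay forced. An old edge that was forced through $v$ or $u_j$ comes after $v$, hence after all new elements, so it stays forced too. Other old edges are unaffected. Thus each attachment adds at most one unforced element.

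If $\ell=0$, let $T$ be any single edge. Otherwise choose a vertex of $G$ over each of the $\ell$ leaves, and let $T$ be a minimal subtree of $G$ containing the chosen vertices. Each cut-edge separates two chosen vertices, so $T$ contains all cut-edges. Also, $T$ arises from a path by attaching at most $\max(\ell-2,0)$ pendant paths.

Now let $G_0$ be a connected subgraph with $T\subset G_0\ne G$. Some edge outside $G_0$ meets $G_0$, and it lies on a cycle. Following this cycle until it returns to $G_0$ gives an ear. Each ear adds one independent cycle, so $G$ arises from $T$ by attaching $\beta$ ears. Lemma~\ref{forcing} gives the bound.

To see that it is attained for $\ell\ge2$, take a tree with $\ell$ leaves and $\ell-2$ vertices of degree three. Then repeat the following $\beta$ times: replace a cut-edge $uv$ by a triangle $xyz$ together with edges $ux$ and $yv$. The blocks of the line graph are $\ell-2$ triangles and $\beta$ copies of the cone over a four-vertex path. These have $3$ and $21$ spanning trees respectively, so the $3$-rank is $\beta+\ell-2$. For $\ell=0$, Theorem~\ref{structure} shows that $K(\lin K_{2,\beta+1})$ surjects onto $\ZZ_{\beta+3}^\beta$.
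\end{proof}

\section{Proof of Theorem~\ref{sequence}}

Let $X$ be the free abelian group on the pairs $(v,e)$ with $v\in e$. These pairs are the edges of the subdivision $\sd G$. Let $X_0\subset X$ consist of the $x$ with $\sum_{e\ni v}x(v,e)=0$ for every $v$. Define $\sigma:X\to\ZZ^E$ by $(v,e)\mapsto e$, and let $\Delta:X\to X_0$ be the direct sum of the Laplacians of the cliques $K_{d_v}$. Then
\[
L(\lin G)=\sigma\Delta\sigma^t,\qquad X_0/\im\Delta=\bigoplus_vK(K_{d_v}).
\]
Recording the outflows of a cycle identifies $Z$ with $X_0\cap\ker\sigma$, the cycle lattice of $\sd G$. Since $\lin G$ is connected, $\sigma$ maps $X_0$ onto the vectors with coordinate sum zero. Hence
\[
K(\lin G)\cong X_0/(Z+\im\Delta\sigma^t).
\]

The inner product gives a surjection $X\to Z^*$. Its kernel is the bond lattice of $\sd G$, namely $\im\sigma^t+\ker\Delta$. So $\Delta$ induces a map $Z^*\to K(\lin G)$, with cokernel $X_0/(Z+\im\Delta)=\coker\rho$.

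The kernel of this map consists of the functionals represented by some $x\in X$ with $\Delta x\in Z$. The cycles $\zeta=\Delta x$ that occur are those in $Z\cap\im\Delta=\ker\rho$. For such $x$, the difference $x(v,e)-\zeta(v,e)/d_v$ depends only on $v$. Therefore, for $\zeta'\in Z$,
\[
\langle x,\zeta'\rangle=\sum_{(v,e)}\frac{\zeta(v,e)\,\zeta'(v,e)}{d_v}=Q(\zeta)(\zeta').
\]
So the kernel is $Q(\ker\rho)$. \qed

\medskip
The outer terms of the sequence have orders $|\im\rho|\det Q$ and $|\im\rho|^{-1}\prod_vd_v^{d_v-2}$. Expanding $\det Q$ by the Cauchy--Binet formula recovers \eqref{DYGJ}.

\section{Proof of Theorem~\ref{structure} and Corollary~\ref{coprime}}

The plan is to recover $K:=K(\lin G)$ from the two groups $sK$ and $K/sK$. Write $a=ga'$, $b=gb'$, and $x(V_i)=\sum_{v\in V_i}x_v$.

\subsection{The element $\theta$ and the map $\eps$}
We have
\begin{equation}\label{rescale}
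L^\vee=\begin{pmatrix}\frac baI&0\\0&I\end{pmatrix}L(G)\begin{pmatrix}I&0\\0&\frac abI\end{pmatrix}.
\end{equation}
So the kernel of the symmetric matrix $L^\vee$ is spanned by $a'\one_{V_1}+b'\one_{V_2}$. It follows that $x\in\ZZ^V$ represents an element of $K^\vee$ exactly when
\begin{equation}\label{torsion}
(x(V_1),x(V_2))=j\,(b',-a')\quad\text{for some }j\in\ZZ .
\end{equation}
The columns of $L^\vee$ have $j=\pm g$. Hence $\eps(x)=j\bmod g$ is well defined and surjective, and every class in $\ker\eps$ has a representative with $j=0$.

Since $a|V_1|=b|V_2|$, the vector $\theta$ satisfies \eqref{torsion} with $j=\gcd(|V_1|,|V_2|)$. Moreover $L^\vee(y_1\one_{V_1}+y_2\one_{V_2})=(by_1-ay_2)\theta$. By the description of the kernel, every preimage of a multiple of $\theta$ has this form. So $\theta$ has order $g$.

\subsection{The subgroup $sK$}
By \eqref{line-laplacian},
\[
L(\lin G)=sI-U^tU,\qquad\text{while}\qquad L^\vee=sI-UU^t .
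\]
As $G$ is bipartite, $U$ agrees with $\partial$ up to signs of rows and columns. Thus $\ker U^t=\ZZ\theta$, the lattice $\im U^t$ is a direct summand of $\ZZ^E$ of corank $\beta$, and $\im U=\{x:x(V_1)=x(V_2)\}$.

Let $M=\coker L(\lin G)\cong\ZZ\oplus K$. Since $U^tL^\vee=L(\lin G)U^t$, the map $U^t$ induces a homomorphism $\psi:\coker L^\vee\to M$.

We claim that $\ker\psi=\langle\theta\rangle$. Suppose that $U^tx=(sI-U^tU)y$. Then $sy\in\im U^t$, so $y=U^tx'$ for some $x'\in\ZZ^V$. This gives $U^t(x-L^\vee x')=0$, that is, $x\in\ZZ\theta+\im L^\vee$. The claim follows.

On $M$, multiplication by $s$ agrees with $U^tU$. Hence $sM=\psi(\im U)$, and the torsion subgroup of this group is $sK$. Because $\ker\psi$ is finite, $\psi(x)$ is torsion exactly when $x$ satisfies \eqref{torsion}. A vector satisfying \eqref{torsion} lies in $\im U$ exactly when $j=0$. We conclude that
\[
sK=\psi(\ker\eps)\cong H(G).
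\]

\subsection{The quotient $K/sK$}
This group is known from \cite[Theorem 1.2]{BMMPR}, and here is a short derivation. The map $x\mapsto\langle\theta,x\rangle$ gives
\[
\im U^t/\im U^tU\cong\ZZ^V/(\ZZ\theta+\im U)\cong\ZZ_{|V|},
\]
so $\coker U^tU\cong\ZZ^\beta\oplus\ZZ_{|V|}$. Since $\ZZ_s\oplus K/sK\cong M/sM\cong\ZZ_s\otimes\coker U^tU$, we obtain
\[
K/sK\cong\ZZ_s^{\beta-1}\oplus\ZZ_{\gcd(s,|V|)} .
\]

\begin{proof}[Proof of Theorem~\ref{structure}]
Write $K\cong\bigoplus_i\ZZ_{e_i}$ with $e_{i+1}\mid e_i$. The numbers $\gcd(e_i,s)$ and the numbers $e_i/\gcd(e_i,s)$ again form divisibility chains. They are therefore the invariant factors of $K/sK$ and of $sK$. Multiplying corresponding terms gives the $e_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coprime}]
Since $a/b$ is a unit in $\Zp$, equation \eqref{rescale} gives $\Syl_pK^\vee\cong\Syl_pK(G)$. Either $p\nmid g$ or $p\nmid\gcd(|V_1|,|V_2|)$. In both cases $\eps$ maps the $p$-part of $\langle\theta\rangle$ isomorphically onto that of $\ZZ_g$. Thus
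\[
\Syl_pK(G)\cong\Syl_p(\ZZ_g\oplus H(G)).
\]
By cancellation, $\Syl_pK(G)$ and $\Syl_pH(G)$ determine each other. By Theorem~\ref{structure}, so do $\Syl_pH(G)$ and $\Syl_pK(\lin G)$. For the last assertion, note that $\gcd(2d,2n)=2$, and that $h_i=1$ for $i>\beta$ because $\beta$ elements generate $K(G)$.
\end{proof}

\section{Some theory of two-terminal networks}\label{sec-networks}

A \emph{network} $C$ is an oriented connected loopless multigraph with two distinct nonadjacent \emph{terminals}, the source and the sink. Let $\gamma\in\ZZ^E$ be a path from the source to the sink. We attach to $C$ the following data:
\begin{itemize}
\item the \emph{unit current} $z=\pi_B\gamma$, which is the unique rational bond with $\partial z=\partial\gamma$;
\item the \emph{resistance} $R(C)=\langle z,z\rangle=\langle z,\gamma\rangle$;
\item the least common denominator $N(C)$ of the entries of $z$;
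\item the class $w\in K(C)$ of $\gamma$, and the character $\chi=(w,\cdot)=\langle z,\cdot\rangle+\ZZ$.
\end{itemize}
Both $w$ and $\chi$ have order $N(C)$, and $\chi(w)=R(C)+\ZZ$. The integer vector $N(C)z$ is primitive, since its flow out of the source is $N(C)$.

The \emph{series composition} $CD$ glues the sink of $C$ to the source of $D$. It has $K(CD)=K(C)\oplus K(D)$. The data $z,R,w,\chi$ add, and $N(CD)$ is the least common multiple of $N(C)$ and $N(D)$. We write $C^t$ for $t$ copies of $C$ in series. The \emph{closure} $\overline C$ is the graph obtained by identifying the two terminals.

Call $C$ \emph{reduced} if the denominator of $R(C)$ is $N(C)$. In that case $K(C)=\langle w\rangle\oplus\ker\chi$. In a series composition of reduced networks $C_i$, the element $w$ has maximal order in the direct summand $\bigoplus_i\langle w(C_i)\rangle$. So $w$ again generates a direct summand.

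\subsection{Closures}

\begin{lemma}\label{closure}
Let $R=R(C)$ and $N=N(C)$. The map $x\mapsto(x,\langle z,x\rangle)$ on $\ZZ^E$ induces an isomorphism
\[
K(\overline C)\cong\{(x,r)\in K(C)\oplus\QQ:\ \chi(x)=r+\ZZ\}\,/\,\ZZ(w,R).
\]
In particular:
\begin{enumerate}
\item[(i)] If $p\nmid N$, it induces $\Syl_pK(\overline C)\cong\Syl_pK(C)\oplus\Zp/R\Zp$.
\item[(ii)] If $R$ is an integer multiple of the exponent of $K(C)$, then $K(\overline C)$ has exponent $N^2R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closure has cycle lattice $Z\oplus\ZZ\gamma$ and bond lattice $B\cap z^\perp$. The given map has kernel $(B\cap z^\perp)\oplus Z$, and it sends $\gamma$ to $(w,R)$. Its image is the whole displayed subgroup $\widehat K$ of $K(C)\oplus\QQ$, because the bond at the source maps to $(0,1)$. This proves the isomorphism. Part (i) follows, since $w$ and $\chi$ vanish after localizing at $p$.

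For (ii), choose $x_0$ with $\chi(x_0)=1/N$, and put $y=(x_0,1/N)$. Then $\widehat K=\ker\chi\oplus\ZZ y$. We have $w\in\ker\chi$ and $(w,R)=(w,0)+NRy$. So $y$ has order $N^2R$ in the quotient, while $R$ kills $\ker\chi$.
\end{proof}

\begin{lemma}\label{necklace}
Suppose that $R(C)=R(C')$ and that some isomorphism $f:K(C)\to K(C')$ takes $w$ to $w'$. Let $t\ge2$ be a multiple of $N(C)$. Then $K(\overline{C^t})\cong K(\overline{C'^{\,t}})$, and $K(\overline{C^tD})\cong K(\overline{C'^{\,t}D})$ for every network $D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{closure}, it suffices to find an isomorphism $K(C^t)\to K(C'^{\,t})$ that preserves both the distinguished element and the character. Give $K(C^t)=K(C)\otimes\ZZ^t$ coordinates $y_1,\dots,y_t$ with respect to the basis
\[
\one,\quad e_1,\quad e_2-e_1,\quad\dots,\quad e_{t-1}-e_1
\]
of $\ZZ^t$. The distinguished element becomes $(w,0,\dots,0)$, and the character becomes $t\chi(y_1)+\chi(y_2)=\chi(y_2)$. Do the same for $C'$. The adjoint $f^*:K(C')\to K(C)$ with respect to the pairings satisfies $\chi\circ f^*=\chi'$. Now apply $f$ in the first coordinate and $(f^*)^{-1}$ in the others.
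\end{proof}

\subsection{Substitution and splitting}
Let $\Gamma$ be an oriented connected loopless multigraph and $P$ a network. Form $\Gamma[P]$ by replacing each edge with a copy of $P$, placing the source at the tail and the sink at the head. If $\Gamma$ is itself a network, then $\Gamma[P]$ has unit current $z(\Gamma)\otimes z(P)$. Hence $R$ is multiplicative under substitution, and so is $N$, because a tensor product of primitive vectors is primitive. The next lemma extends Lorenzini's result on subdivisions \cite{Lorenzini}.

\begin{lemma}\label{substitution}
Fix a reduced network $P$. Then $K(\Gamma[P])$ is determined up to isomorphism by $K(\Gamma)$ and the numbers of vertices and edges of $\Gamma$. If $p\nmid N(P)$ and $M_\Gamma$ is a Gram matrix of the cycle lattice of $\Gamma$, then
\[
\Syl_pK(\Gamma[P])\cong\Syl_pK(P)^{|E(\Gamma)|}\oplus\coker_{\Zp}\big(R(P)M_\Gamma\big).
\]
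\end{lemma}
\begin{proof}
Work over $\Zp$, and write $z=z(P)$ and $R=R(P)$.

Suppose that $p\nmid N(P)$, so that $z$ is integral. The net flows of a cycle of $\Gamma[P]$ through the copies of $P$ form a cycle $\zeta$ of $\Gamma$. Subtracting $\zeta\otimes z$ leaves a cycle in each copy, and these are orthogonal to $z$. So the cycle lattice of $\Gamma[P]$ is the orthogonal sum of $|E(\Gamma)|$ copies of that of $P$ and a lattice with Gram matrix $RM_\Gamma$. This gives the formula.

Suppose that $p\mid N(P)$. Since $P$ is reduced, $z/R$ is integral. It is the gradient of a potential that drops by $1$ from source to sink. A bond of $\Gamma[P]$ is the gradient of a potential, whose restriction to $\Gamma$ defines a bond $\eta$. Subtracting $\eta\otimes z/R$ leaves a bond of $\overline P$ in each copy, and these are orthogonal to $z$. So the bond lattice of $\Gamma[P]$ is the orthogonal sum of $|E(\Gamma)|$ copies of that of $\overline P$ and the bond lattice of $\Gamma$ with its form multiplied by $1/R$.

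The Smith forms of both Gram matrices of $\Gamma$ are determined by $K(\Gamma)$ and their sizes. This proves the first assertion.
\end{proof}

Suppose that a vertex $y$ of $\Gamma$ is joined to each other vertex $v$ by $k\mu_v$ edges. To \emph{split} $y$ is to replace it by $k$ vertices, each joined to $v$ by $\mu_v$ edges. Splitting a nonterminal vertex of a network leaves the unit current unchanged, as one sees by giving each new vertex the potential of $y$.

\begin{lemma}\label{splitting}
Let $\Gamma'$ arise by splitting $y$. If $d=\sum_v\mu_v$ is prime to $k$, then
\[
K(\Gamma')\oplus\ZZ_k\cong K(\Gamma)\oplus\ZZ_d^{k-1}.
\]
\end{lemma}
\begin{proof}
After a vertex other than $y$ is deleted, the reduced Laplacians of $\Gamma$ and $\Gamma'$ have the forms
\[
\begin{pmatrix}kd&-k\mu^t\\-k\mu&W\end{pmatrix},\qquad
\begin{pmatrix}dI_k&-\one\mu^t\\-\mu\one^t&W\end{pmatrix}.
\]
If $p\nmid d$, they are equivalent over $\Zp$ to $(k)\oplus W'$ and $I_k\oplus W'$, where $W'=W-\frac kd\mu\mu^t$. If $p\mid d$, then $\Zp^k=\Zp\one\oplus\one^\perp$ with $\one^\perp$ unimodular. In a basis adapted to this decomposition, the second matrix is the direct sum of the first and $d$ times an invertible matrix of size $k-1$.
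\end{proof}

We use these operations in combination. Let $U_k$ be the three-vertex network in which the source is joined to a \emph{midpoint} by one edge, and the midpoint to the sink by $k$ edges. It is reduced, with $K(U_k)=\ZZ_k$, $R=(k+1)/k$ and $N=k$.

\begin{definition}\label{operation}
Let $Y$ be a set of nonterminal vertices of $\Gamma$, each of degree $d$ and with all its edges directed towards it. For $k$ prime to $d$, let $\Gamma\{k,Y\}$ be obtained from $\Gamma[U_k]$ by splitting each $y\in Y$ into $k$ vertices of degree $d$. This graph is bipartite, with the midpoints on one side. We direct all its edges towards the midpoints.
\end{definition}

By Lemmas~\ref{substitution} and \ref{splitting}, for fixed $d$ and $k$ the group $K(\Gamma\{k,Y\})$ is determined by $K(\Gamma)$, $|V(\Gamma)|$, $|E(\Gamma)|$ and $|Y|$. If $\Gamma$ is a network, an edge with current $z_e$ gives rise to one edge with current $z_e$ and $k$ edges with current $-z_e/k$.

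\section{Proof of Theorem~\ref{regular}}\label{sec-regular}

\begin{definition}
An \emph{$(a,b)$-link} is a simple bipartite network, oriented from $V_1$ to $V_2$, with both terminals in $V_1$. Its source has degree $a-1$, its sink has degree $1$, the other vertices of $V_1$ have degree $a$, and those of $V_2$ have degree $b$.
\end{definition}

A series composition of two or more $(a,b)$-links is again one, and its closure is a connected simple $(a,b)$-semiregular graph. The edge at the sink of a link always has current $-1$.

Fix $d\ge3$. Call a $(d,d)$-link $C$ \emph{tame} if $N(C)$ is prime to $d$, and $d$ kills $\Syl_pK(C)$ for every prime $p\mid d$. Call it \emph{balanced} if, in addition, $z\equiv-\one\pmod d$. Both properties are preserved by series composition. We will show that the line graph detects a failure of balance, and then construct two links for which the critical group does not.

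\subsection{What the line graph detects}

\begin{proposition}\label{detect}
Let $C$ be a tame link with simple closure $G$. Let $p\mid d$ be prime, and suppose that $r:=\nu_p(R(C))>\nu_p(d)$. Then $H(G)$ has an element of order $p^r$ if and only if $z\not\equiv-\one\pmod p$.
\end{proposition}
\begin{proof}
Work over $\Zp$ with the presentation of $K(G)$ by edges, in which $\eps(x)=\langle\one,x\rangle\bmod d$. The vector $\one$ is a bond of $G$ with $\partial\one=d\theta$. So any $x$ with $\partial x=\theta$ has $\pi_Bx=\one/d$, and the pairing on $K(G)$ satisfies $(\theta,y)=\eps(y)/d$. By Lemma~\ref{closure}(i),
\[
\Syl_pK(G)\cong\Syl_pK(C)\oplus\ZZ_{p^r},
\]
where the second coordinate is $\langle z,x\rangle$. The first summand is killed by $d$, and hence by $p^{r-1}$.

If $z\equiv-\one\pmod p$, then $p$ divides $\langle z,x\rangle$ for all $x\in\ker\eps$. Thus $p^{r-1}$ kills $\Syl_pH(G)$.

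Otherwise let $e$ be the edge at the sink, and choose an edge $f$ for which $1+z_f$ is a unit. Put $x=f-e$ and $y=f+z_fe$. Then $\eps(x)=0$ and $\langle z,x\rangle=1+z_f$, so $x$ is an element of $\ker\eps$ of order $p^r$. Since $\langle z,y\rangle=0$, we have $dy=0$, and therefore $(p^{r-1}x,y)=0$. On the other hand $(\theta,y)=(1+z_f)/d$, so every nonzero multiple of $\theta$ pairs nontrivially with $y$. Hence $p^{r-1}x\notin\langle\theta\rangle$, and $x$ has order $p^r$ in $H(G)$.
\end{proof}

\subsection{Building blocks}
Put $k=d-1$. Obtain a network $S$ from $K_{d,d}$ by replacing one edge with two pendant edges, whose leaves are the terminals. Direct its edges away from the side containing the source. Its currents are $1$, $-1/k$ and $1/k^2$, all congruent to $1$ modulo $d$. It is reduced, with
\[
R(S)=\frac{k^2+d^2}{k^2},\qquad N(S)=k^2,\qquad K(S)\cong\ZZ_{k^2}\oplus\ZZ_d^{2k-2}.
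\]
The last formula follows from Lemma~\ref{splitting}, since $S$ arises by splitting two vertices of a path with edge multiplicities $1,k,k^2,k,1$. Substituting $S$ into a bipartite multigraph, oriented from one side to the other, produces a simple bipartite graph. The old vertices keep their degrees and sides, and the new ones have degree $d$.

Let $h$ and $q$ be positive integers prime to $d$ such that $m=(q-h)/(k-1)$ is a positive integer, and suppose that $q$ is a prime. Define a network $\Theta(h,q)$ as follows. The source is joined to a vertex $y$ by $k$ internally disjoint paths, one of length $m$ and the others of length $h$. One more edge joins the sink to $y$. All edges are directed towards $y$.

The currents on these three kinds of paths are $h/q$, $m/q$ and $-1$. Therefore $N(\Theta(h,q))=q$, and
\begin{equation}\label{theta-data}
R(\Theta(h,q))=1+\frac{mh}q=1+\frac{h-h^2/q}{k-1},\qquad
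|E(\Theta(h,q))|=1+(k-1)h+\frac{q-h}{k-1}.
\end{equation}
Moreover,
\begin{equation}\label{theta-group}
K(\Theta(h,q))\cong\ZZ_h^{k-2}\oplus\ZZ_q .
\end{equation}
Indeed, the cycle lattice has Gram matrix $hI_{k-1}+m\one\one^t$, of determinant $h^{k-2}q$. A prime dividing $h$ does not divide $(k-1)m=q-h$. At such a prime $\one$ splits off orthogonally, and the matrix acts on $\one$ by $q$ and on $\one^\perp$ by $h$.

Let $\Gamma$ be a series composition of such networks, and let $Y$ be its set of vertices $y$. Define
\[
\Lambda(\Gamma)=\big(\Gamma\{k,Y\}\big)[S].
\]
The operation $\Lambda$ commutes with series composition.

\begin{lemma}\label{lambda}
The network $\Lambda(\Gamma)$ is a tame $(d,d)$-link, with
\[
R(\Lambda(\Gamma))=\frac{d(k^2+d^2)}{k^3}R(\Gamma),\qquad N(\Lambda(\Gamma))=k^3N(\Gamma).
\]
Every edge arising from an edge $e$ of $\Gamma$ has current congruent to $z_e$ modulo $d$. At each vertex of $V_2$, all currents are congruent modulo $d$.
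\end{lemma}
\begin{proof}
In $\Gamma\{k,Y\}$, the midpoints and the interior vertices of the paths have degree $1+k$. So do the vertices at which two factors of $\Gamma$ meet, and the copies of each $y$. The source has degree $k$ and the sink has degree $1$. Hence $\Lambda(\Gamma)$ is a link.

The formulas follow from multiplicativity, and the congruences from $-1/k\equiv1\pmod d$. A vertex of $V_2$ is either a midpoint or lies inside a copy of $S$, so all its edges arise from one edge of $\Gamma$.

Finally, let $p\mid d$. By \eqref{theta-group}, $M_\Gamma$ is invertible over $\Zp$. Lemma~\ref{substitution} then shows that $d$ kills $\Syl_pK(\Gamma[U_k])$. Splitting adds only $p$-parts of copies of $\ZZ_d$. So does the substitution of $S$, because $R(S)$ is a unit at $p$.
\end{proof}

\subsection{Two links with the same invariants}

\begin{proposition}\label{pair}
There are tame $(d,d)$-links $C,C'$ with the following properties.
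\begin{enumerate}
\item[(i)] They have the same number of edges and the same resistance, and some isomorphism $K(C)\to K(C')$ takes $w$ to $w'$.
\item[(ii)] The link $C$ is balanced.
\item[(iii)] The source of $C'$ meets edges with currents $\equiv0$ and $\equiv1\pmod d$. At each vertex of $V_2$, the currents of $C'$ are congruent modulo $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose positive integers $h_1<h_2<h_3$ and primes $q_1,q_2>\max(h_3,2d^2)$, all five congruent to $1$ modulo $k$, such that
\[
h_1\equiv h_3\equiv q_2\equiv1,\qquad h_2\equiv q_1\equiv k\pmod{k^2-1}.
\]
This is possible by the Chinese remainder theorem and Dirichlet's theorem. Put $i=h_3^2-h_2^2$ and $j=h_2^2-h_1^2$, so that
\begin{equation}\label{convex}
ih_1^2+jh_3^2=(i+j)h_2^2 .
\end{equation}
Let $C=\Lambda(\Gamma)$ and $C'=\Lambda(\Gamma')$, where
\begin{align*}
\Gamma&=\Theta(h_1,q_1)^i\;\Theta(h_3,q_1)^j\;\Theta(h_2,q_2)^{i+j},\\
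\Gamma'&=\Theta(h_1,q_2)^i\;\Theta(h_3,q_2)^j\;\Theta(h_2,q_1)^{i+j}.
\end{align*}

Recall that $k^2-1=(k-1)d$. In each factor of $\Gamma$ we have $m\equiv h\equiv-q\pmod d$, so all currents are $\equiv-1$. In each factor of $\Gamma'$ we have $m\equiv0$ and $h\equiv q\pmod d$, so the currents at the source are $\equiv1$ and $\equiv0$. With Lemma~\ref{lambda}, this proves (ii) and (iii).

The networks $\Gamma$ and $\Gamma'$ use the same multiset of $h$'s and the same multiset of $q$'s. By \eqref{theta-data} and \eqref{theta-group}, they have the same numbers of edges and vertices, and isomorphic critical groups. By \eqref{convex}, the sum of $h^2/q$ over the factors equals $(i+j)h_2^2(1/q_1+1/q_2)$ in both cases, so $R(\Gamma)=R(\Gamma')$. It follows from Lemmas~\ref{substitution}, \ref{splitting} and \ref{lambda} that $C$ and $C'$ have equally many edges, equal resistances and isomorphic critical groups.

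It remains to match $w$ with $w'$. Each factor $\Lambda(\Theta(h,q))$ has
\[
N=k^3q,\qquad R=\frac{d(k^2+d^2)(q+mh)}{k^3q}.
\]
The numerator is prime to $k$, because $q\equiv1$ and $m\equiv0\pmod k$. It is prime to $q$, because $q$ is a prime larger than $h$, $m$ and $k^2+d^2$. So every factor is reduced. Thus $w$ and $w'$ generate direct summands of the same order $k^3q_1q_2$. The complementary summands are isomorphic by cancellation, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
We adjust the order with two further links. Let $D_1$ be $S$ with its source deleted, the neighbor of that vertex becoming the new source. Let $D_2=\widetilde U[S]$, where $\widetilde U$ is $U_k$ with its terminals interchanged and its edges directed towards the midpoint. Oriented as links, both have all currents $\equiv-1\pmod d$. Both are tame, by the formula for $K(S)$ and Lemma~\ref{substitution}. They have $d\cdot d$ and $d(d^2+1)$ edges respectively.

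Take $C,C'$ from Proposition~\ref{pair}, and let $t=N(C)$. Since $\gcd(d,d^2+1)=1$, for every large $n$ there is a series composition $D$ of copies of $D_1$ and $D_2$ such that $C^tD$ has $dn$ edges. Then
\[
G=\overline{C^tD},\qquad G'=\overline{C'^{\,t}D}
\]
are connected simple $d$-regular bipartite graphs on $2n$ vertices. By Lemma~\ref{necklace}, $K(G)\cong K(G')$.

Let $R$ be the common resistance of the two links, and let $z$ be the current of the balanced link $C^tD$. In $G$, the vector $z$ is a rational cycle and $\one$ is a bond. Hence
\[
R+dn=\langle z+\one,z+\one\rangle\equiv0\pmod{d^2}.
\]
If $p\mid\gcd(d,n)$, it follows that $r=\nu_p(R)>\nu_p(d)$. By Proposition~\ref{detect}, $H(G')$ has an element of order $p^r$ and $H(G)$ has none. By Theorem~\ref{structure}, these groups are $2d\cdot K(\lin G')$ and $2d\cdot K(\lin G)$. So the Sylow $p$-subgroups for the two line graphs are not isomorphic.
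\end{proof}

\section{Proof of Theorem~\ref{semiregular}}

Here the line graphs will be distinguished by the exponents of their critical groups.

\subsection{The line graph of a link}
Let $C$ be an $(a,b)$-link. Add a pendant edge $e_0$ at the source, and set $z_{e_0}=-1$. The currents now sum to zero at every vertex other than $e_0$'s leaf and the sink. Define $N^*(C)$ to be the least common denominator of the numbers
\[
(z_e-z_f)/d_v\qquad(e,f\text{ distinct edges meeting at }v),
\]
with degrees taken in the enlarged graph.

\begin{lemma}\label{exponent}
For all sufficiently divisible $t$, the exponent of $K(\lin\overline{C^t})$ is
\[
t\,N^*(C)^2\Big(\frac1a+\frac1b\Big)R(C).
\]
\end{lemma}
\begin{proof}
Let $C^*$ be the line graph of the enlarged graph, with source $e_0$ and with the edge at the sink of $C$ as its sink. Then $\lin\overline{C^t}$ is the closure of $(C^*)^t$ for $t\ge2$.

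We find the current of $C^*$ by the star-mesh transformation, as in \cite{GJ}. Choose a potential $\phi$ with $z_{uv}=\phi(u)-\phi(v)$ for $u\in V_1$ and $v\in V_2$, including the edge $e_0$. Put $\phi^*(uv)=\phi(u)/b+\phi(v)/a$. Then
\[
\phi^*(e)-\phi^*(f)=
\begin{cases}
(z_f-z_e)/a&\text{if }e,f\text{ meet in }V_1,\\
(z_e-z_f)/b&\text{if }e,f\text{ meet in }V_2 .
\end{cases}
\]
So $e$ sends a total current $-z_e$ into the clique at its end in $V_1$, and $z_e$ into the clique at its end in $V_2$. Each terminal of $C^*$ lies in only one such clique. It follows that the gradient of $\phi^*$ is the unit current of $C^*$, and hence $N(C^*)=N^*(C)$.

Both terminal edges have $z=-1$, so the drop in $\phi^*$ between them is $R(C^*)=(1/a+1/b)R(C)$. Now apply Lemma~\ref{closure}(ii) to $(C^*)^t$.
\end{proof}

It therefore suffices to find two links of type $(a,b)$ or $(b,a)$ with equal $R$ and different $N^*$, such that the closures of their $t$-th powers have the same order and isomorphic critical groups for all sufficiently divisible $t$.

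\subsection{The case $a=2$ or $a\mid b$}
If $a=2$, put $(d,c)=(b,2)$. Otherwise put $(d,c)=(a,b)$. In both cases $d\ge3$ and $\gcd(c-1,d)=1$. Take $C,C'$ from Proposition~\ref{pair}, and form the $(d,c)$-links
\[
C_1=C\{c-1,V_2\},\qquad C_2=C'\{c-1,V_2\}.
\]
They have equal resistances and the same number of edges. The closures of their $t$-th powers arise from $\overline{C^t}$ and $\overline{C'^{\,t}}$ by the same operation. These closures have isomorphic critical groups when $N(C)\mid t$, by Lemma~\ref{necklace} and the remark after Definition~\ref{operation}.

At a midpoint of $C_1$ the currents are $z_e$ and $-z_e/(c-1)$. Their difference, divided by $c$, is $z_e/(c-1)$, whose denominator is prime to $d$. At every vertex of degree $d$ on the other side, the currents are congruent modulo $d$, because $C$ is balanced. Thus $N^*(C_1)$ is prime to $d$. But the source of $C_2$ meets currents $\equiv0$ and $\equiv1\pmod d$, so $d\mid N^*(C_2)$.

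\subsection{The case $3\le a<b$ and $a\nmid b$}
Choose a prime $p$ with $\nu_p(a)>\nu_p(b)$. We need a connected simple bipartite graph $T$ with a root of degree $b-a$, in which the other vertices on the side of the root have degree $b$ and those on the opposite side have degree $a$.

To build $T$, start from $K_{a,b-1}$ and pick a root among its $a$ vertices of degree $b-1$. Move $a-1$ of the edges at the root, one to each of the other vertices on its side. This gives a connected multigraph with the required degrees. To make it simple, replace each edge by a copy of $K_{a,b}$ in which one edge has been cut into two pendant edges, respecting the sides.

Take the link $C'$ of Proposition~\ref{pair} with $d=a$. Let $C_1$ be obtained by gluing a copy of $T$, at its root, to each vertex of $V_1$ except the sink. Let $C_2$ be obtained by doing so at each vertex of $V_2$. Then $C_1$ is a $(b,a)$-link and $C_2$ is an $(a,b)$-link. No current enters the copies of $T$, so both links have resistance $R(C')$. If $\overline{C'^{\,t}}$ has $2n$ vertices, then $\overline{C_1^t}$ and $\overline{C_2^t}$ have the same order, and both have critical group
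\[
K(\overline{C'^{\,t}})\oplus K(T)^n .
\]

All currents lie in $\Zp$. In $C_1$ the vertices of degree $a$ lie in $V_2$ or in copies of $T$, and at each of them the currents are congruent modulo $a$. Hence $\nu_p(N^*(C_1))\le\nu_p(b)$. In $C_2$ the source has degree $a$ once $e_0$ is added, and it meets currents $\equiv0$ and $\equiv1\pmod a$. Hence $\nu_p(N^*(C_2))\ge\nu_p(a)>\nu_p(b)$.

The two cases cover all the degrees in Theorem~\ref{semiregular}. \qed

\section{Examples}\label{sec-examples}

\subsection{Cubes and projective planes}
The $d$-dimensional cube has $n=2^{d-1}$, so Corollary~\ref{coprime} gives the whole group $K(\lin G)$ in terms of $K(G)$ for every odd $d\ge3$. For $d=3$ one has $\beta=5$ and $K(G)\cong\ZZ_3\oplus\ZZ_8^2\oplus\ZZ_2$. Hence
\[
K(\lin G)\cong\ZZ_{48}^2\oplus\ZZ_{12}\oplus\ZZ_6\oplus\ZZ_2,
\]
in agreement with \cite[\S9.4]{BMMPR}. The corollary also applies to the incidence graph of any projective plane of order $q$, since $d=q+1$ is prime to $n=q^2+q+1$.

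\subsection{A cubic pair on $480$ vertices}
For $d=3$, the network $\Theta(h,7)$ is a $7$-cycle with a pendant edge. Let
\[
\Gamma=\Theta(2,7)^3,\qquad\Gamma'=\Theta(1,7)\,\Theta(3,7)^2 .
\]
Each has $24$ edges, critical group $\ZZ_7^3$, $N=7$ and $R=51/7$. In particular both are reduced, so there is an isomorphism of their critical groups preserving $w$ and $\chi$. By Lemma~\ref{closure}, $K(\overline\Gamma)\cong K(\overline{\Gamma'})$.

The closures $G,G'$ of $\Lambda(\Gamma),\Lambda(\Gamma')$ are simple cubic bipartite graphs with $480$ vertices and $\beta=241$. Lemmas~\ref{substitution} and \ref{splitting} give $K(G)\cong K(G')$. Together with Lemma~\ref{closure}(i), they show that the Sylow $3$-subgroup is $\ZZ_9\oplus\ZZ_3^{150}$.

Since $3\mid n=240$, we have $\theta\in\ker\eps$, so the Sylow $3$-subgroups of $H(G)$ and $H(G')$ have order $3^{150}$. The first link is balanced and the second is not. By Proposition~\ref{detect}, these subgroups are $\ZZ_3^{150}$ and $\ZZ_9\oplus\ZZ_3^{148}$. Theorem~\ref{structure} now gives
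\[
\Syl_3K(\lin G)\cong\ZZ_9^{150}\oplus\ZZ_3^{91},\qquad
\Syl_3K(\lin G')\cong\ZZ_{27}\oplus\ZZ_9^{148}\oplus\ZZ_3^{92}.
\]

We end with two finer points that the results above do not settle.

\begin{question}\label{question}
For fixed $a\ne b$, for which large orders does $K(G)$ determine $K(\lin G)$? In the opposite direction, can $K(\lin G)$ fail to determine $K(G)$ among $d$-regular bipartite graphs on $2n$ vertices when $\gcd(d,n)>1$?
\end{question}

\end{document}
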